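\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=2cm]{geometry}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Family}{Family}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\one}{\mathbf{1}}

\title{Large components in the K-moduli of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-moduli space of $n$-dimensional Fano varieties of volume $V$ has dimension at most $C(n)V^{1-n}$, and that the exponent is optimal for every $n\geqslant 2$. Along the way, we show that on a K-semistable Fano variety the system $|-mK_X|$ is birational and contains a klt complement for all $m\geqslant C(n)/V$. This order of growth is optimal too.
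\end{abstract}

\maketitle

\section{Introduction}

A Fano variety is a complex projective variety $X$ with klt singularities such that $-K_X$ is ample. The K-polystable ones of dimension $n$ and volume $(-K_X)^n=V$ are the points of a projective scheme $M^{\mathrm{Kps}}_{n,V}$, which is the good moduli space of the finite type stack of K-semistable ones. We refer to the book \cite{Xu} for the construction, and to \cite{XuZhuangProblems} for a recent overview.

The first invariant of a component of this scheme is its dimension. Abban, Cheltsov, Denisova, Etxabarri-Alberdi, Jiao, Kaloghiros, Martinez-Garcia and Papazachariou proposed to explore K-moduli in order of increasing dimension, and they found all one-dimensional components for smoothable Fano 3-folds \cite{OneDim}. Once smoothability is dropped, such a programme has no last step: Martinez-Garcia and Spotti showed that $\dim M^{\mathrm{Kps}}_{n,V}$ is unbounded for each fixed $n\geqslant 2$ \cite{MartinezSpotti}. By Jiang's boundedness theorem \cite{Jiang}, this can only happen as $V\to 0$. In the surface examples of \cite{MartinezSpotti}, the dimension grows like $1/V$.

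\subsection{Dimensions of components in $M^{\mathrm{Kps}}_{n,V}$}

In this paper we determine the exact order of growth for every $n$. Throughout, we assume that $n\geqslant 2$. Let us first introduce the varieties that turn out to be extremal.

\begin{Family} Hypersurfaces of degree $(k+1)a$ in $\mathbb{P}(a^{k+1},1^{p})$.
\label{family:main}

Fix integers $a\geqslant 2$ and $1\leqslant k\leqslant n-1$, and put $p=n+1-k$. Let $x_0,\ldots,x_k$ be coordinates of weight~$a$, and let $z_1,\ldots,z_p$ be coordinates of weight $1$. For a form $g(z)$ of degree $(k+1)a$ that defines a smooth hypersurface in $\mathbb{P}^{p-1}$, set
$$
X_g=\big\{x_0^{k+1}+\cdots+x_k^{k+1}=g(z_1,\ldots,z_p)\big\}.
$$
This hypersurface is quasi-smooth and well formed. It is a Fano variety of dimension $n$ with
$$
\mathcal{O}_{X_g}(-K_{X_g})\cong\mathcal{O}_{X_g}(p),\qquad V=\frac{(k+1)p^n}{a^k}.
$$
If $k=1$, then $V=2n^n/a$, and $X_g$ has exactly two singular points, both of type $\frac{1}{a}(1,\ldots,1)$. We will see in Section~\ref{section:family} that $X_g$ is K-polystable for general $g$, and that
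\begin{equation}
\label{equation:lower}
\dim M^{\mathrm{Kps}}_{n,V}\geqslant\binom{(k+1)a+n-k}{n-k}-p^2.
\end{equation}
\end{Family}

For a smooth point $P$ of a Fano variety $X$, let $\varepsilon_P(X)$ be the Seshadri constant of $-K_X$ at $P$. Put
$$
c_n=n^{n+2}(n+1)^{n-1}.
$$
Our main result is the following.

\begin{maintheorem*}
Let $\mathcal{X}\to S$ be a flat projective morphism to an irreducible variety, whose fibres are K-semistable Fano varieties of dimension $n$ and volume $V$. Suppose that every isomorphism class occurs only finitely many times among the fibres. Then
$$
\dim S\leqslant\frac{2(80c_n)^n}{V^{n-1}}.
$$
Furthermore, if a very general fibre $X$ has a smooth point $P$ with $\varepsilon_P(X)\geqslant\varepsilon>0$, then
$$
\dim S\leqslant 2\big(80n^2\big)^n\,\frac{V}{\varepsilon^n}.
$$
\end{maintheorem*}

The proof rests on an effective statement about a single variety.

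\begin{theorem}
\label{theorem:complements}
Let $X$ be a K-semistable Fano variety of dimension $n$ and volume $V$, let $P\in X$ be a smooth point, and let $m$ be an integer such that
$$
m\geqslant\min\left\{\frac{6c_n}{V},\frac{6n^2}{\varepsilon_P(X)}\right\}.
$$
Then $|-mK_X|$ defines a birational map, and the pair $(X,\frac{1}{m}D)$ is klt for a general $D\in|-mK_X|$.
\end{theorem}

Here $-mK_X$ is a Weil divisor, and $m$ need not be divisible by the Cartier index of $X$.

\begin{corollary}
\label{corollary:growth}
For every real number $0<v\leqslant 1$, one has
$$
v^{1-n}\leqslant\max_{V\geqslant v}\ \dim M^{\mathrm{Kps}}_{n,V}\leqslant 2(80c_n)^n\,v^{1-n}.
$$
\end{corollary}

\begin{proof}
Let $M$ be an irreducible component of $M^{\mathrm{Kps}}_{n,V}$. Cover the K-moduli stack by a scheme of finite type, and choose in this scheme an irreducible locally closed subvariety $S$ that maps dominantly and with finite fibres to $M$. Isomorphic fibres of the induced family over $S$ give the same point of $M$. Hence the Main Theorem applies, and it gives the upper bound.

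For the lower bound, take $k=1$ and $a=\lfloor 2n^n/v\rfloor$ in Family~\ref{family:main}. Then $V\geqslant v$ and $a\geqslant n^n/v$, so \eqref{equation:lower} gives
$$
\dim M^{\mathrm{Kps}}_{n,V}\geqslant\frac{(2a)^{n-1}}{(n-1)!}-n^2\geqslant 2n^2v^{1-n}-n^2\geqslant v^{1-n},
$$
as required.
\end{proof}

\begin{corollary}
\label{corollary:product}
For a fixed $n$, the product $V\cdot\dim M^{\mathrm{Kps}}_{n,V}$ is bounded if and only if $n=2$.
\end{corollary}

\begin{proof}
For $n=2$, the proof of Corollary~\ref{corollary:growth} bounds the product by $2(80c_2)^2$. For $n\geqslant 3$, take $k=1$ in Family~\ref{family:main}. The product then grows at least like $a^{n-2}$.
\end{proof}

\begin{corollary}
\label{corollary:sharp}
The second inequality of the Main Theorem and the threshold $6c_n/V$ in Theorem~\ref{theorem:complements} are optimal up to factors that depend only on $n$.
\end{corollary}

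\begin{proof}
In Family~\ref{family:main}, the line bundle $\mathcal{O}_{X_g}(a)$ is ample and globally generated. So $\varepsilon_P(X_g)\geqslant p/a$ at every smooth point, and for $\varepsilon=p/a$ we get $V/\varepsilon^n=(k+1)a^{n-k}$. For each $k$, this has the same order of growth in $a$ as the right-hand side of \eqref{equation:lower}.

Now let $k=1$ and $1\leqslant m<a/n=2n^{n-1}/V$. Then the sections of $-mK_{X_g}$ are the forms of degree $nm$ in $z_1,\ldots,z_n$, so they do not define a birational map. Moreover, $z_1,\ldots,z_n$ are coordinates in an orbifold chart at a singular point. For every $D\in|-mK_{X_g}|$, the divisor $\frac1mD$ has multiplicity $n$ at the origin of this chart. Thus $(X_g,\frac1mD)$ is not klt.
\end{proof}

\subsection{The price of boundedness}
Jiang's theorem \cite{Jiang} implies that some bounds in terms of $n$ and $V$ exist in all the statements above. Its proof uses Birkar's work on complements and anti-pluricanonical systems \cite{Birkar}, and another proof is given in \cite{XuZhuangUniqueness}. Neither gives a rate of growth. Our argument uses no boundedness theorem. Conversely, Theorem~\ref{theorem:complements} and the boundedness of klt log Calabi--Yau pairs of Fano type \cite{HaconXu} imply that K-semistable Fano varieties of volume at least $v$ are bounded.

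The classical way to bound the number of moduli of a variety is to project it to a hypersurface and count adjoint sections; see \cite{Catanese} for estimates of this type for surfaces of general type. Done directly, this needs a very ample divisor, and hence control of the global Cartier index. We use a birational map instead. Such a map can contract divisors, and these divisors can carry moduli, as happens for blowups of points in a plane. The klt complement in Theorem~\ref{theorem:complements} is what rules this out.

Let us also say what we do not prove. Only the exponents are sharp, and the constants are certainly far too large. In particular, smoothable Fano varieties have $V\geqslant 1$, and our bounds add nothing to the known dimensions for smoothable 3-folds. We bound dimensions of components, not of their tangent spaces.

\subsection{Structure of the paper}
In Section~\ref{section:strategy}, we reduce the Main Theorem and Theorem~\ref{theorem:complements} to three statements. These are proved in Sections~\ref{section:lattice}, \ref{section:complements} and \ref{section:moduli}. Section~\ref{section:family} deals with Family~\ref{family:main}.

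\section{Strategy of the proof}
\label{section:strategy}

Let $X$ be a Fano variety of dimension $n$. Put $L=-K_X$ and $V=L^n$. For a prime divisor $\mathbf{F}$ on a resolution $\mu\colon Y\to X$, let $A_X(\mathbf{F})$ be its log discrepancy, let $\tau(\mathbf{F})$ be the supremum of all $t$ such that $\mu^*L-t\mathbf{F}$ is big, and let
$$
S_X(\mathbf{F})=\frac{1}{V}\int\limits_0^{\tau(\mathbf{F})}\vol\big(\mu^*L-t\mathbf{F}\big)dt.
$$
By the criterion of Fujita and Li \cite{Fujita,Li}, the variety $X$ is K-semistable if and only if $S_X(\mathbf{F})\leqslant A_X(\mathbf{F})$ for all $\mathbf{F}$. Since $\vol^{1/n}$ is concave, we always have $\tau(\mathbf{F})\leqslant(n+1)S_X(\mathbf{F})$, see \cite{BlumJonsson}.

Fix a smooth point $P\in X$ and local coordinates $u_1,\ldots,u_n$ at $P$. Let $\sigma\colon\widetilde{X}\to X$ be the blowup of $P$, with exceptional divisor $E$. A nonzero section $s\in H^0(X,qL)$ has a leading form at $P$, which is the lowest degree part of its Taylor series. Let $\nu(s)\in\mathbb{Z}^n_{\geqslant 0}$ be the lexicographically smallest exponent of a monomial in this form. Then $\nu(ss')=\nu(s)+\nu(s')$, and $\nu$ takes exactly $\dim W$ values on any subspace $W\subseteq H^0(X,qL)$. Let
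$$
\Delta=\overline{\big\{\nu(s)/q\ \big\vert\ q\geqslant 1,\ 0\ne s\in H^0(X,qL)\big\}}\subset\mathbb{R}^n_{\geqslant 0}.
$$
Write $|x|=x_1+\cdots+x_n$ and $\one=(1,\ldots,1)$. The unimodular map $x\mapsto(|x|,x_1,\ldots,x_{n-1})$ takes $\Delta$ to the Okounkov body of $\sigma^*L$ for a flag of linear subspaces of $E$. So, by \cite[Theorem~A]{LazarsfeldMustata}, the set $\Delta$ is a convex body with
$$
\vol(\Delta)=\frac{V}{n!}.
$$
Products of sections realise all rational convex combinations of points of the form $\nu(s)/q$. Therefore
\begin{equation}
\label{equation:rational}
\text{every rational point in the interior of $\Delta$ equals $\nu(s)/q$ for some $q$ and $s\in H^0(X,qL)$.}
\end{equation}

We call a real number $\ell>0$ \emph{admissible} if $\ell\Delta$ contains a translate of the cube $[0,1]^n$. The three statements that we need are the following.

\begin{lemma}
\label{lemma:admissible}
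Suppose that $X$ is K-semistable. Then $c_n/(nV)$ and $n/\varepsilon_P(X)$ are admissible. Moreover, every admissible $\ell$ satisfies $\ell\geqslant\frac{1}{n+1}$ and
\begin{equation}
\label{equation:upper}
h^0(X,qL)\leqslant(q+\ell)^n\,\frac{V}{n!}\quad\text{for all } q\geqslant 1.
\end{equation}
\end{lemma}

\begin{proposition}
\label{proposition:complements}
Suppose that $X$ is K-semistable, $\ell$ is admissible, and $m\geqslant 6n\ell$ is an integer. Then $|mL|$ defines a birational map, and $(X,\frac1mD)$ is klt for a general $D\in|mL|$.
\end{proposition}

\begin{proposition}
\label{proposition:moduli}
Let $\mathcal{X}\to S$ be a flat projective family of $n$-dimensional Fano varieties over an irreducible variety, in which every isomorphism class occurs only finitely many times. Let $m\geqslant 1$ be an integer. Suppose that, for a very general fibre $X$, the system $|mL|$ defines a birational map and contains a divisor $D$ such that $(X,\frac1mD)$ is klt. Then
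$$
\dim S\leqslant h^0\big(X,((n+2)m-1)L\big)+h^0\big(X,((2n+2)m-2)L\big).
$$
\end{proposition}

Theorem~\ref{theorem:complements} follows at once from Lemma~\ref{lemma:admissible} and Proposition~\ref{proposition:complements}.

\begin{proof}[Proof of the Main Theorem]
Let $\ell$ be $c_n/(nV)$ or $n/\varepsilon$. By Lemma~\ref{lemma:admissible}, this number is admissible for a very general fibre $X$ and a suitable point $P$. Put $m=\lceil 6n\ell\rceil$. Then $\ell\leqslant m\leqslant 8n\ell$, because $2n\ell\geqslant 1$. Propositions~\ref{proposition:complements} and \ref{proposition:moduli}, together with \eqref{equation:upper}, give
\begin{equation}
\label{equation:final}
\dim S\leqslant\frac{2(2n+3)^n}{n!}\,m^nV\leqslant 2(10m)^nV.
\end{equation}
Here we used $n!\geqslant(n/e)^n$ and $(2n+3)e/n<10$. Thus $\dim S\leqslant 2(80n\ell)^nV$, which gives both assertions.
\end{proof}

\section{Anti-pluricanonical sections and lattice points}
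\label{section:lattice}

We keep the notation of Section~\ref{section:strategy}.

\paragraph*{\bf Description of the convex body}
The relation between $\Delta$ and Seshadri constants used in the next proof is well known, see \cite{Ito,KuronyaLozovanu}.

\begin{proof}[Proof of Lemma~\ref{lemma:admissible}]
Put $T=n(n+1)$ and $\Sigma=\{x\in\mathbb{R}_{\geqslant 0}^n\ \vert\ |x|\leqslant 1\}$. Since $X$ is K-semistable, we have $\tau(E)\leqslant(n+1)A_X(E)=T$. Hence $\Delta\subseteq T\Sigma$. A unit cube in $\mathbb{R}^n_{\geqslant 0}$ has a vertex with $|x|\geqslant n$, so every admissible $\ell$ satisfies $\ell\geqslant n/T=\frac{1}{n+1}$.

Let $e_1,\ldots,e_n$ be the standard basis, let $K\subseteq T\Sigma$ be a compact convex set, and let $r>0$. Replacing $K$ by $K\cap(K-re_i)$ shortens every segment parallel to $e_i$ by at most $r$. So the volume drops by at most $rT^{n-1}/(n-1)!$. Start with $K=\Delta$, and do this for $i=1,\ldots,n$ in turn. The result is the set
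$$
\big\{x\ \big\vert\ x+[0,r]^n\subseteq\Delta\big\},
$$
and its volume is at least $(V-n^2rT^{n-1})/n!$. Thus it is not empty for $r<V/(n^2T^{n-1})$. By compactness, it is not empty for $r=V/(n^2T^{n-1})$ either. This shows that $n^2T^{n-1}/V=c_n/(nV)$ is admissible.

If $0<t<\varepsilon_P(X)$ is rational, then $\sigma^*L-tE$ is ample. By Serre vanishing, for large and divisible $q$, every nonzero form of degree $qt$ is the leading form of a section of $qL$. Hence $\Delta$ contains $\varepsilon_P(X)\Sigma$, and therefore it contains a cube of side $\varepsilon_P(X)/n$. So $n/\varepsilon_P(X)$ is admissible.

Finally, if $\ell$ is admissible, then
$$
h^0(X,qL)\leqslant\#\big(q\Delta\cap\mathbb{Z}^n\big)\leqslant\vol\big(q\Delta+[0,1]^n\big)\leqslant\vol\big((q+\ell)\Delta\big),
$$
which is \eqref{equation:upper}.
\end{proof}

\paragraph*{\bf Construction of sections}
On a toric variety, interior lattice points of a polytope correspond to sections of the adjoint divisor. The next lemma is a version of this fact for $\Delta$. It is close in spirit to Witt Nystr\"om's analytic approach to Okounkov bodies \cite{WittNystrom}, and we claim no novelty for the principle. The degeneration of multiplier ideals in its proof is due to de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. K-semistability plays no role here.

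\begin{lemma}
\label{lemma:lattice}
Let $m\geqslant 1$, and let $\beta\in\mathbb{Z}^n$ be an interior point of $(m+1)\Delta$. Then there is a section $s\in H^0(X,mL)$ such that $\nu(s)=\beta-\one$.
\end{lemma}

\begin{proof}
Put $t=|\beta|$. Choose a positive rational number $\lambda<m+1$ such that $\beta$ is interior to $\lambda\Delta$. Then choose a rational $0<\eta<1$ so small that $\beta-\eta\one$ is interior to $\lambda\Delta$ and $(m+1-\lambda)\sigma^*L-n\eta E$ is ample. By \eqref{equation:rational}, there is a section $s_0\in H^0(X,qL)$ with
$$
c\,\nu(s_0)=\beta-\eta\one,\qquad\text{where } c=\lambda/q.
$$
Let $f$ be the leading form of $s_0$, and let $\widetilde{D}$ be the proper transform on $\widetilde{X}$ of $c\cdot\mathrm{div}(s_0)$.

First, we find a form $\phi$ of degree $t-n$ in the multiplier ideal $\mathcal{J}(\mathbb{A}^n,f^c)$ whose lexicographically smallest exponent is $\beta-\one$. Choose $w\in\mathbb{Z}_{>0}^n$ such that, on monomials of degree $\deg f$ and on monomials of degree $t-n$, the lexicographic order agrees with the order by $w$-weight. Introduce a new variable $y$, and set
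$$
G(u,y)=y^{-w\cdot\nu(s_0)}f\big(y^{w_1}u_1,\ldots,y^{w_n}u_n\big).
$$
This is a polynomial, and $G(u,0)$ is a nonzero multiple of $u^{\nu(s_0)}$. So $\mathcal{J}(\mathbb{A}^n,G(u,0)^c)$ is generated by $u^{\lfloor\beta-\eta\one\rfloor}=u^{\beta-\one}$. By the restriction theorem \cite[Theorem~9.5.1]{Lazarsfeld}, this ideal is contained in the restriction of $\mathcal{J}(\mathbb{A}^{n+1},G^c)$ to $\{y=0\}$. Thus there is $\Phi\in\mathcal{J}(\mathbb{A}^{n+1},G^c)$ with $\Phi(u,0)=u^{\beta-\one}$.

The polynomial $G$ is homogeneous for the weights $(\one,0)$ and $(w,-1)$, so we may take $\Phi$ to be homogeneous for both. Put $\phi(u)=\Phi(u,1)$. It is a form of degree $t-n$, equal to $u^{\beta-\one}$ plus terms of larger $w$-weight. Over $\{y\ne 0\}$, the substitution $u_i\mapsto y^{w_i}u_i$ identifies $\mathrm{div}(G)$ with $\mathrm{div}(f)\times\mathbb{C}^\ast$. Hence $\phi\in\mathcal{J}(\mathbb{A}^n,f^c)$, as we wanted. Since the projection $\mathbb{A}^n\setminus\{0\}\to E$ is smooth, we get
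\begin{equation}
\label{equation:phi}
\phi\in H^0\Big(E,\mathcal{O}_E(t-n)\otimes\mathcal{J}\big(E,\widetilde{D}\vert_E\big)\Big).
\end{equation}

Next, we extend $\phi$. The divisor $N=(m+1)\sigma^*L-tE$ is an integral $\mathbb{Q}$-Cartier divisor on $\widetilde{X}$, and it is Cartier near $E$. The multiplicity of $c\cdot\mathrm{div}(s_0)$ at $P$ is $t-n\eta$, so
$$
N-\widetilde{D}\sim_{\mathbb{Q}}(m+1-\lambda)\sigma^*L-n\eta E
$$
is ample. Let $\mu\colon Y\to\widetilde{X}$ be a log resolution of $(\widetilde{X},E+\widetilde{D})$, let $E_Y$ be the proper transform of $E$, and put $B=\mu^*(N-\widetilde{D})$. The Kawamata--Viehweg theorem gives $H^1(Y,K_Y+\lceil B\rceil)=0$. So the restriction map
$$
H^0\big(Y,K_Y+E_Y+\lceil B\rceil\big)\longrightarrow H^0\big(E_Y,K_{E_Y}+\lceil B\rceil\vert_{E_Y}\big)
$$
is surjective. Near $E_Y$, we have $\lceil B\rceil=\mu^*N-\lfloor\mu^*\widetilde{D}\rfloor$. Hence the target is the space in \eqref{equation:phi}. The source embeds, by pushing forward, in the space of sections of
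$$
K_{\widetilde{X}}+E+N=m\sigma^*L-(t-n)E.
$$
Thus $\phi$ is the leading form of a section $s\in H^0(X,mL)$, and $\nu(s)=\beta-\one$.
\end{proof}

\begin{corollary}
\label{corollary:degree}
Let $\ell$ be admissible, let $m\geqslant 2\ell$ be an integer, and let $X'$ be the closure of the image of the map given by $|mL|$. Then $\dim X'=n$ and $\deg X'\geqslant(m+1-2\ell)^nV$.
\end{corollary}

\begin{proof}
By convexity, $(m+1)\Delta=(m+1-2\ell)\Delta+2\ell\Delta$. So there is a translate $K$ of $(m+1-2\ell)\Delta$ such that $K+[-1,1]^n\subseteq(m+1)\Delta$. If $x$ is an interior point of $K$, then all vertices of a unit lattice cube containing $x$ are interior points of $(m+1)\Delta$.

Let $\Gamma$ be the set of values of $\nu$ on $H^0(X,mL)$. By Lemma~\ref{lemma:lattice}, the convex hull of $\Gamma$ contains $K-\one$, and differences of elements of $\Gamma$ generate $\mathbb{Z}^n$. By Khovanskii's theorem \cite{Khovanskii}, the latter property implies that the $j$-fold sum $\Gamma+\cdots+\Gamma$ has $j^n\vol(\mathrm{conv}\,\Gamma)+o(j^n)$ elements. All of them are values of $\nu$ on the degree $j$ part of the homogeneous coordinate ring of $X'$. The assertion follows.
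\end{proof}

\section{Birationality and klt complements}
\label{section:complements}

By Corollary~\ref{corollary:degree}, the moving part of $|mL|$ carries almost the whole volume when $m$ is large compared with~$\ell$. On the other hand, on a K-semistable variety a non-klt base locus costs a definite share of the volume.

\begin{lemma}
\label{lemma:Grunbaum}
Suppose that $X$ is K-semistable. Let $\mathbf{F}$ be a prime divisor on a resolution $\mu\colon Y\to X$. Then
$$
\vol\big(\mu^*L-A_X(\mathbf{F})\mathbf{F}\big)<\frac{2}{3}V.
$$
\end{lemma}

\begin{proof}
Let $\Delta'$ be the Okounkov body of $\mu^*L$ for an admissible flag on $Y$ whose divisor is $\mathbf{F}$. For $0\leqslant t<\tau(\mathbf{F})$, the set $\Delta'\cap\{x_1\geqslant t\}$ is a translate of the Okounkov body of $\mu^*L-t\mathbf{F}$. Indeed, one inclusion is clear from the definition, and the other follows from the analogue of \eqref{equation:rational} for $\Delta'$. Thus
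$$
n!\,\vol\big(\Delta'\cap\{x_1\geqslant t\}\big)=\vol\big(\mu^*L-t\mathbf{F}\big)
$$
for all $t\geqslant 0$. Integrating, we see that the first coordinate of the centroid of $\Delta'$ is $S_X(\mathbf{F})\leqslant A_X(\mathbf{F})$.

By Gr\"unbaum's inequality \cite{Grunbaum}, a closed half-space that contains the centroid of a convex body in $\mathbb{R}^n$ contains at least the fraction $(\frac{n}{n+1})^n>\frac13$ of its volume. It remains to apply this to $\{x_1\leqslant A_X(\mathbf{F})\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:complements}]
Let $\varphi\colon X\dasharrow X'$ be the map given by $|mL|$. By Corollary~\ref{corollary:degree}, it is generically finite, and
\begin{equation}
\label{equation:degree}
\deg X'>(m-2\ell)^nV\geqslant\Big(1-\frac{2n\ell}{m}\Big)m^nV\geqslant\frac23m^nV.
\end{equation}
Choose a resolution $\mu\colon Y\to X$ such that $\mu^*|mL|=\mathcal{M}+G$. Here $\mathcal{M}$ is a free linear system, and $G$ is an effective $\mathbb{Q}$-divisor whose support, together with the exceptional divisors, has simple normal crossings. Then
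$$
\deg\varphi\cdot\deg X'=\mathcal{M}^n\leqslant m^nV,
$$
so $\deg\varphi=1$ by \eqref{equation:degree}.

Suppose that $\ord_{\mathbf{F}}(G)\geqslant mA_X(\mathbf{F})$ for some prime divisor $\mathbf{F}\subset Y$. Then Lemma~\ref{lemma:Grunbaum} gives
$$
\deg X'=\vol\big(m\mu^*L-G\big)\leqslant m^n\,\vol\big(\mu^*L-A_X(\mathbf{F})\mathbf{F}\big)<\frac23m^nV,
$$
which contradicts \eqref{equation:degree}. Hence $\ord_{\mathbf{F}}(G)<mA_X(\mathbf{F})$ for every prime divisor $\mathbf{F}\subset Y$.

Let $D\in|mL|$ be general, and let $M$ be the corresponding member of $\mathcal{M}$. Then
$$
\mu^*\Big(K_X+\frac1mD\Big)=K_Y+\frac1mM+\sum_{\mathbf{F}}\Big(1-A_X(\mathbf{F})+\frac1m\ord_{\mathbf{F}}(G)\Big)\mathbf{F}.
$$
By Bertini's theorem, the boundary on the right has simple normal crossing support. All its coefficients are smaller than $1$, since $m\geqslant 6n\ell>1$. Thus $(X,\frac1mD)$ is klt.
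\end{proof}

\begin{remark}
\label{remark:alpha}
The argument also applies to K-unstable varieties. Fix $0<\alpha\leqslant\frac12$, and replace K-semistability by the assumption that the $\alpha$-invariant is at least $\alpha$, that is, $A_X(\mathbf{F})\geqslant\alpha\tau(\mathbf{F})$ for all $\mathbf{F}$.

The proof of Lemma~\ref{lemma:admissible} works with $T=n/\alpha$. It shows that $\ell=n^{n+1}\alpha^{1-n}/V$ is admissible, and that $\ell\geqslant\alpha$. In Lemma~\ref{lemma:Grunbaum}, the body $\Delta'$ has a point with $x_1=0$, because $L$ is ample. Shrinking $\Delta'$ towards this point by the factor $\alpha$, we get
$$
\vol\big(\mu^*L-A_X(\mathbf{F})\mathbf{F}\big)\leqslant(1-\alpha^n)V.
$$
So Proposition~\ref{proposition:complements} holds for all $m\geqslant 2n\ell/\alpha^n$. By \eqref{equation:final}, the first assertion of the Main Theorem holds for families of such varieties in the form
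$$
\dim S\leqslant 2\big(30\,n^{n+2}\alpha^{1-2n}\big)^n\,V^{1-n}.
$$
\end{remark}

\section{The number of moduli}
\label{section:moduli}

In this section we prove Proposition~\ref{proposition:moduli}. We regard a section of $-mK_X$ as a rational section of $(\bigwedge^nT_X)^{\otimes m}$, so that it makes sense on every birational model of $X$.

\begin{lemma}
\label{lemma:countable}
Let $X$ be a Fano variety, and let $s\in H^0(X,-mK_X)$ be a nonzero section such that $(X,\frac1m\mathrm{div}(s))$ is klt. Then, up to isomorphism, there are at most countably many Fano varieties $X'$ with a birational map $X\dasharrow X'$ that takes $s$ to a regular section of $-mK_{X'}$.
\end{lemma}

\begin{proof}
Let $\mathbf{F}$ be a prime divisor on a normal birational model $Z$ of $X$. Its log discrepancy for the pair $(X,\frac1m\mathrm{div}(s))$ equals $1-\frac1m\ord_{\mathbf{F}}(s)$, where $s$ is viewed as a rational section of $-mK_Z$. So every prime divisor on $X'$ has log discrepancy at most $1$.

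A klt pair has only finitely many exceptional divisors of log discrepancy at most $1$, see \cite[Proposition~2.36]{KollarMori}. Fix a resolution $Y\to X$ on which all of them appear. Then, for each $X'$, every prime divisor of $X'$ appears on $Y$. In other words, $Y\dasharrow X'$ is a birational contraction.

The anticanonical ring of $X'$ consists of the rational anti-pluricanonical sections on $Y$ whose poles lie in the contracted divisors. Hence $X'$, being the Proj of this ring, is determined by the finite set of contracted divisors. Each contracted divisor $\mathbf{F}$ has $h^0(Y,\mathbf{F})=1$, because a rational function without poles on $X'$ is constant. There are only countably many such divisors on $Y$, since $h^1(\mathcal{O}_Y)=0$ implies that $\mathrm{Pic}(Y)$ is countable.
\end{proof}

Now let $\mathcal{X}\to S$ be as in Proposition~\ref{proposition:moduli}. Put $\Bbbk=\mathbb{C}(S)$. Until the end of the section, $X$ denotes the generic fibre, which is a normal projective variety over $\Bbbk$, and $L=-K_{X/\Bbbk}$. The geometric generic fibre is isomorphic to a very general fibre, compatibly with some field isomorphism $\overline{\Bbbk}\cong\mathbb{C}$. So it satisfies the same hypotheses, and it has the same numbers $h^0(qL)$.

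Since $\Bbbk$ is infinite, we can choose general sections $s_0,\ldots,s_{n+1}\in H^0(X,mL)$. Put $z_i=s_i/s_0$. Then
\begin{itemize}
\item the pair $(X,\frac1m\mathrm{div}(s_0))$ is klt,
\item $z_1,\ldots,z_n$ is a transcendence basis of $\Bbbk(X)$ over $\Bbbk$,
\item $\Bbbk(X)=\Bbbk(z_1,\ldots,z_{n+1})$.
\end{itemize}
Define $h\in\Bbbk(X)^\ast$ by the equality
\begin{equation}
\label{equation:h}
s_0=h\cdot\big(dz_1\wedge\cdots\wedge dz_n\big)^{\otimes(-m)}.
\end{equation}

\paragraph*{\bf Description of the field of definition}
Let $F$ be the monic minimal polynomial of $z_{n+1}$ over the field $\Bbbk(z_1,\ldots,z_n)$. Write $h=Q(z_{n+1})$, where $Q$ is a polynomial over the same field with $\deg Q<\deg F$. Write each nonzero coefficient of $F$ and $Q$ as a ratio of two coprime polynomials in $\Bbbk[z_1,\ldots,z_n]$, scaled so that some coefficient of the denominator is $1$. Let $b_1,\ldots,b_N\in\Bbbk$ be all the coefficients of these numerators and denominators. Put $\Bbbk_0=\mathbb{C}(b_1,\ldots,b_N)$.

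\begin{lemma}
\label{lemma:algebraic}
The extension $\Bbbk/\Bbbk_0$ is algebraic.
\end{lemma}

\begin{proof}
Shrink $S$ so that $b=(b_1,\ldots,b_N)\colon S\to\mathbb{A}^N$ is a morphism, and so that all the data above specialise to every fibre $X_t$ with the same properties. Suppose that $b(t)=b(t')$. Then $F$ and $Q$ have the same specialisations at $t$ and $t'$. So there is a birational map $X_t\dasharrow X_{t'}$ that preserves $z_1,\ldots,z_{n+1}$ and $h$. By \eqref{equation:h}, it also preserves $s_0$.

By Lemma~\ref{lemma:countable}, only countably many isomorphism classes occur over a fibre of $b$. Each of them occurs finitely many times. Hence the fibres of $b$ are countable, and therefore finite.
\end{proof}

\paragraph*{\bf Description of the derivations}
Every derivation $\partial\in\mathrm{Der}_{\mathbb{C}}(\Bbbk)$ extends uniquely to a derivation $\xi_\partial$ of $\Bbbk(X)$ that kills $z_1,\ldots,z_n$. This extension is $\Bbbk$-linear in $\partial$.

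\begin{lemma}
\label{lemma:injective}
If $\xi_\partial(z_{n+1})=\xi_\partial(h)=0$, then $\partial=0$.
\end{lemma}

\begin{proof}
Apply $\xi_\partial$ to the equalities $F(z_{n+1})=0$ and $Q(z_{n+1})=h$. Since $F$ is monic, we obtain two polynomials of degree less than $\deg F$ that vanish at $z_{n+1}$. So $\xi_\partial$ kills all coefficients of $F$ and $Q$.

Let $A/B$ be one of these coefficients, written as above. Then $B\,\xi_\partial(A)=A\,\xi_\partial(B)$, so $B$ divides $\xi_\partial(B)$. Comparing degrees, we get $\xi_\partial(B)=cB$ for some $c\in\Bbbk$. But some coefficient of $B$ is $1$, so $c=0$. Hence $\xi_\partial(A)=\xi_\partial(B)=0$. This shows that $\partial$ kills $\Bbbk_0$, and then $\partial=0$ by Lemma~\ref{lemma:algebraic}.
\end{proof}

It remains to bound the poles of these two derivatives. Consider the Jacobian
$$
J=s_0^{n+1}\,dz_1\wedge\cdots\wedge dz_n,
$$
which is a nonzero rational section of $((n+1)m-1)L$.

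\begin{lemma}
\label{lemma:poles}
For every $\partial\in\mathrm{Der}_{\mathbb{C}}(\Bbbk)$, one has
$$
s_0J\,\xi_\partial(z_{n+1})\in H^0\big(X,((n+2)m-1)L\big)
\quad\text{and}\quad
J^2\,\frac{\xi_\partial(h)}{h}\in H^0\big(X,((2n+2)m-2)L\big).
$$
\end{lemma}

\begin{proof}
Since $X$ is normal, it is enough to check regularity in the local ring $\mathcal{O}$ of a point of codimension one. The variety $X$ is smooth over $\Bbbk$ at this point, so we can choose \'etale coordinates $x_1,\ldots,x_n\in\mathcal{O}$. We use them to trivialise $L$, and we regard $s_i$ and $J$ as functions. Then $s_i\in\mathcal{O}$, and
$$
J=\det\Big(s_i,\frac{\partial s_i}{\partial x_1},\ldots,\frac{\partial s_i}{\partial x_n}\Big)_{0\leqslant i\leqslant n}\in\mathcal{O},
\qquad
h=s_0^{1-(n+1)m}J^m.
$$

The derivation $\partial$ extends to a derivation $\partial'$ of $\mathcal{O}$ that kills $x_1,\ldots,x_n$. Write
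$$
\xi_\partial=\partial'+\sum_{j=1}^n\eta_j\frac{\partial}{\partial x_j}
$$
with $\eta_j\in\Bbbk(X)$, and put $\lambda=\xi_\partial(s_0)/s_0$. Since $\xi_\partial$ kills $z_1,\ldots,z_n$, we have $\xi_\partial(s_i)=\lambda s_i$ for $0\leqslant i\leqslant n$. That is,
$$
\lambda s_i-\sum_{j=1}^n\eta_j\frac{\partial s_i}{\partial x_j}=\partial'(s_i)\qquad\text{for } 0\leqslant i\leqslant n.
$$
This is a linear system in $\lambda,\eta_1,\ldots,\eta_n$ with coefficients in $\mathcal{O}$ and determinant $\pm J$. By Cramer's rule, all these unknowns lie in $J^{-1}\mathcal{O}$. In particular, $\xi_\partial(\mathcal{O})\subseteq J^{-1}\mathcal{O}$. Therefore
$$
s_0\,\xi_\partial(z_{n+1})=\xi_\partial(s_{n+1})-\lambda s_{n+1}\in J^{-1}\mathcal{O}
$$
and
$$
\frac{\xi_\partial(h)}{h}=\big(1-(n+1)m\big)\lambda+m\,\frac{\xi_\partial(J)}{J}\in J^{-2}\mathcal{O},
$$
as required.
\end{proof}

Lemmas~\ref{lemma:injective} and \ref{lemma:poles} give an injective $\Bbbk$-linear map
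$$
\mathrm{Der}_{\mathbb{C}}(\Bbbk)\longrightarrow H^0\big(X,((n+2)m-1)L\big)\oplus H^0\big(X,((2n+2)m-2)L\big).
$$
The source has dimension $\dim S$ over $\Bbbk$. This proves Proposition~\ref{proposition:moduli}, and completes the proof of the Main Theorem.

\section{K-polystability of the Fano varieties $X_g$ in Family \ref{family:main}}
\label{section:family}

We use the notation of Family~\ref{family:main}. Put $F(x)=x_0^{k+1}+\cdots+x_k^{k+1}$ and $d=(k+1)a\geqslant 4$. Let $U$ be the space of forms $g$ of degree $d$ that define smooth hypersurfaces in $\mathbb{P}^{p-1}$. Then $\dim U=\binom{d+n-k}{n-k}$.

\paragraph*{\bf Description of the isomorphisms}

\begin{lemma}
\label{lemma:isomorphisms}
Let $g,g'\in U$. If $X_g\cong X_{g'}$, then $g$ and $g'$ lie in the same $\mathrm{GL}_p(\mathbb{C})$-orbit. Moreover, $\dim\mathrm{Aut}(X_g)=1$ if $k=1$, and $\mathrm{Aut}(X_g)$ is finite if $k\geqslant 2$.
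\end{lemma}

\begin{proof}
The affine cone over $X_g$ is an isolated hypersurface singularity of dimension at least $3$. So the complement of its vertex is simply connected \cite{Milnor}. The locus $\{z=0\}$ has codimension $p\geqslant 2$, and hence the smooth variety $X_g\setminus\{z=0\}$ is simply connected as well. Thus $\mathrm{Cl}(X_g)$ has no torsion, and $\mathcal{O}_{X_g}(1)$ is the only $p$-th root of the anticanonical class.

It follows that every isomorphism between $X_g$ and $X_{g'}$ comes from an isomorphism of the graded rings $\mathbb{C}[x,z]/(F-g)$ and $\mathbb{C}[x,z]/(F-g')$. Such an isomorphism has the form $z\mapsto Az$, $x\mapsto Bx+r(z)$, where $A$ and $B$ are invertible matrices, and $r$ is a vector of forms of degree $a$. It satisfies
$$
F\big(Bx+r(z)\big)-g(Az)=c\big(F(x)-g'(z)\big)
$$
for some $c\in\mathbb{C}^\ast$. The partial derivatives of $F$ are linearly independent, so the terms of degree $k$ in $x$ give $r=0$. Hence $F(Bx)=cF(x)$ and $g(Az)=cg'(z)$. After rescaling $A$, this proves the first assertion.

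A smooth projective hypersurface of degree at least $3$ has only finitely many linear automorphisms. This is clear for points on a line, and it is proved in \cite{MatsumuraMonsky} in general. We apply this to $g$, and also to $F$ if $k\geqslant 2$. If $k=1$, the orthogonal group of $F$ is one-dimensional. The second assertion follows.
\end{proof}

\paragraph*{\bf Description of the K-polystable members}
The next lemma is a special case of a known criterion for Brieskorn--Pham hypersurfaces, which goes back to Ghigi and Koll\'ar \cite{GhigiKollar}.

\begin{lemma}
\label{lemma:Fermat}
For $g_0=z_1^d+\cdots+z_p^d$, the variety $X_{g_0}$ is K-polystable.
\end{lemma}

\begin{proof}
The monomials $x_i^{k+1}$ and $z_j^d$ define a Galois cover $\pi\colon X_{g_0}\to\mathbb{P}^n$ with $K_{X_{g_0}}=\pi^*(K_{\mathbb{P}^n}+\Theta)$. The divisor $\Theta$ is supported on $n+2$ hyperplanes in general position. It has $k+1$ coefficients equal to $1-\frac{1}{k+1}$, and $p$ coefficients equal to $1-\frac1d$. Thus $\deg\Theta=n+1-\frac{p}{d}$.

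By \cite{FujitaArrangements}, a log Fano pair of this kind is K-stable if every coefficient is smaller than $\deg\Theta/(n+1)$. This holds here, because $p<n+1$. Finally, K-polystability is preserved by crepant finite Galois covers \cite{LiuZhu,Zhuang}.
\end{proof}

\begin{lemma}
\label{lemma:general}
For a general $g\in U$, the variety $X_g$ is K-polystable.
\end{lemma}

\begin{proof}
K-semistability is an open condition \cite{BlumLiuXu,Xu}. So, on an open neighbourhood $U'$ of $g_0$, our family defines a morphism $\psi\colon U'\to M^{\mathrm{Kps}}_{n,V}$. By Lemma~\ref{lemma:isomorphisms}, the number $\rho=\dim\mathrm{Aut}(X_g)$ does not depend on $g$.

The locus in the K-moduli stack where the automorphism group has dimension greater than $\rho$ is closed. Its image $Z\subset M^{\mathrm{Kps}}_{n,V}$ is closed, since the map to a good moduli space is closed \cite{Alper}. By Lemma~\ref{lemma:Fermat}, every K-semistable variety over the point $\psi(g_0)$ degenerates to $X_{g_0}$. Hence $\psi(g_0)\notin Z$.

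Take $g\in U'\setminus\psi^{-1}(Z)$. If $X_g$ were not K-polystable, its K-polystable degeneration would have an automorphism group of dimension greater than $\rho$. This would give $\psi(g)\in Z$, which is a contradiction.
\end{proof}

By Lemmas~\ref{lemma:isomorphisms} and \ref{lemma:general}, there is a dense open subset of $U$ on which every fibre of $\psi$ lies in a single $\mathrm{GL}_p(\mathbb{C})$-orbit. So the image of $\psi$ has dimension at least $\dim U-p^2$. This proves \eqref{equation:lower}.

\end{document}
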